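\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
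\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Host semigroups for semibounded representations of infinite dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a Lie group with exponential function, and let $C$ be an invariant
weak-$*$-closed convex set in the dual of its Lie algebra whose support function is
bounded on some open set. We show that the smooth unitary representations with
momentum set in $C$ are always the representations of a host algebra. This algebra
comes from a complex host semigroup if $G$ is a BCH--Lie group, for instance a
Banach--Lie group, and these representations have a discrete common kernel.
Counterexamples show that neither hypothesis can be omitted. We also extend Lawson's
Theorem on the existence of complex Olshanski semigroups to Banach--Lie groups and
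determine all host algebras defined by these semigroups.
\end{abstract}

\section*{Introduction}

The continuous unitary representations of a locally compact group $G$ are the
non-degenerate representations of a single $C^*$-algebra $C^*(G)$. An infinite
dimensional Lie group has no Haar measure, and one has to be content with
$C^*$-algebras that account for a class of its representations. Following Grundling
\cite{Gr05}, a $C^*$-algebra $\cA$ with a homomorphism $G\to U(M(\cA))$ is called a
{\it host algebra} if every non-degenerate representation of $\cA$ induces a continuous
representation of $G$ and is determined by it.

In \cite{Ne08}, Neeb constructs host algebras from complex involutive semigroups. His
main theorem says that an invariant locally bounded absolute value $\alpha$ on a
{\it host semigroup} $S$ of $G$ defines a host algebra $C^*(S,\alpha)$. He describes
these algebras in terms of convex sets $C\subseteq\g'$ when $G$ is a locally convex
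space and when $G$ is finite dimensional. The general case leads to the following
question, in which $C$ is invariant, weak-$*$-closed and convex, with a support
function that is bounded on some open set.

\begin{quote}
(Q) Is there a host semigroup $S$ such that some $C^*(S,\alpha)$ hosts precisely the
smooth representations of $G$ whose momentum set lies in $C$?
\end{quote}

Later work either avoids the semigroup or needs it to be given. Neeb, Salmasian and
Zellner \cite[Cor.~4.9]{NSZ17} obtain a host algebra for this class from smoothing
operators, provided that $G$ is metrizable. Merigon and Neeb \cite{MN12} and Zellner
\cite{Ze15} extend semibounded representations holomorphically to Olshanski semigroups
$G\exp(iW)$ whenever these exist. In finite dimensions they exist by Lawson's Theorem
\cite{La94}, whose proof uses local compactness. For infinite dimensional groups,
semigroups were constructed for particular classes, such as $\mathrm{Diff}(S^1)$
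\cite{Ner90} and oscillator groups \cite{Ze15}. The existence of Olshanski semigroups
for Banach--Lie groups is posed as a problem in \cite[Sect.~7]{Ne08}, and it is listed
as open in \cite{Ze15} even for elliptic cones.

In this paper we answer (Q) and prove the Banach version of Lawson's Theorem.
In Section~1 we show that the required host algebra $\cA_C$ exists for every Lie group
with exponential function (Theorem~\ref{thm:host}). The construction is that of
\cite{NSZ17}; a direct estimate removes the metrizability assumption.

Section~2 contains the positive answer to (Q). If $G$ is a BCH--Lie group and the
representations in question have a discrete common kernel, or if $G$ is a BCH--Lie
group with a complexification, then $\cA_C\cong C^*(S,\alpha)$ for a host semigroup $S$
modeled on $\g_\C$ (Theorem~\ref{thm:bch}). No condition on the spectra of the operators
$\ad x$ is needed. The semigroup consists of analytic vectors for the action of $G$ on
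$B(\cH)$, and in general it has no polar decomposition.

In Section~3 we turn to polar decompositions. Let $G$ be a connected Banach--Lie group
and $W$ an open invariant convex cone with $\Spec(\ad x)\subseteq i\R$ for $x\in W$. We
show that $G\times W$ is a complex Olshanski semigroup, whether or not $G$ has a
complexification (Theorem~\ref{thm:lawson}). The role of local compactness is taken over
by the subharmonicity of the spectral radius. We then find all host algebras of this
semigroup (Theorem~\ref{thm:class}), which extends the descriptions in
\cite[Sects.~5, 6]{Ne08} to Banach--Lie groups.

Section~4 shows that the answer to (Q) is negative in general. It fails for a faithful
representation of a Fr\'echet--Lie group (Theorem~\ref{thm:frechet}), and it fails for a
Banach--Lie group when the kernel is not discrete (Theorem~\ref{thm:banach}). We do not
obtain a necessary and sufficient condition for the existence of a host semigroup. This
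and one related problem are stated in Section~5.

\subsection*{Preliminaries}

Manifolds are Hausdorff and modeled on locally convex spaces. Throughout, $G$ is a
connected Lie group with Lie algebra $\g$ and a smooth exponential function. We put
$z^\sharp:=-\bar z$ for $z\in\g_\C$, and write $\C_+$ for the closed upper halfplane and
$\C_+^0$ for its interior. Scalar products are linear in the first argument.

By {\it analytic continuation} we mean the following two facts, for maps with values in
a complex manifold. A holomorphic map on a convex open subset of $\g_\C$ is determined
by its values on a non-empty open subset of $\g$ or of $i\g$. A continuous map on $\C_+$,
or on a half disc centered on $\R$, which is holomorphic in the interior is determined
by its values on the real axis. We also use that a locally bounded map into $B(\cH)$ is
holomorphic if it is holomorphic on complex lines, or if its matrix coefficients for a
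dense subspace are holomorphic.

A {\it complex involutive semigroup} $S$ has a holomorphic multiplication and an
antiholomorphic involution; $M(S)$ is its semigroup of holomorphic multipliers. A
{\it host semigroup} $(S,\eta,W)$ for $G$ consists of such an $S$ with an approximate
identity, a homomorphism $\eta\colon G\to U(M(S))$ and a non-empty open convex invariant
cone $W\subseteq\g$, subject to the following conditions \cite[Sect.~2]{Ne08}.
\begin{description}
\item[\rm(HS1)] The left action of $G$ on $S$ is smooth.
\item[\rm(HS2)] For $x\in W$, the map $t\mapsto\eta(\exp tx)$ extends to an involutive
homomorphism $\hat\eta_x\colon\C_+\to M(S)$ which defines a continuous left action on $S$
and maps $\C_+^0$ holomorphically into $S$.
\item[\rm(HS3)] A holomorphic function on $S$ that vanishes on all the sets
$\hat\eta_x(\C_+^0)$, $x\in W$, is zero.
\end{description}
A non-degenerate holomorphic $*$-representation $\hat\rho$ of $S$ determines a unitary
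representation $\rho$ of $G$ by $\rho(g)\hat\rho(s)=\hat\rho(gs)$. We then say that
$\hat\rho$ {\it extends} $\rho$. An {\it absolute value} is a submultiplicative function
$\alpha\colon S\to[0,\infty)$ with $\alpha(s^*)=\alpha(s)$; we always assume it to be
locally bounded and $G$-invariant. The non-degenerate representations of $C^*(S,\alpha)$
correspond to those $\hat\rho$ with $\|\hat\rho(s)\|\le\alpha(s)$, and $C^*(S,\alpha)$ is
a host algebra \cite[Sects.~1, 2]{Ne08}.

For $C\subseteq\g'$ put $s_C(x):=-\inf\la C,x\ra$, and let $W_C$ be the interior of
$\{s_C<\infty\}$. We call $C$ {\it admissible} if it is non-empty, weak-$*$-closed,
convex and $\Ad^*(G)$-invariant, and $s_C$ is bounded on some non-empty open set. Then
$s_C$ is locally bounded on $W_C$, and the relation
\begin{equation}\label{eq:sat}
C=\{\lambda\in\g'\colon \lambda(x)\ge -s_C(x)\text{ for all }x\in W\}\tag{$\ast$}
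\end{equation}
holds for $W=W_C$. If $\g$ is a Banach space, the boundedness condition follows from
$W_C\neq\emptyset$. For these facts see \cite[Sect.~4]{Ne08}.

A unitary representation $(\pi,\cH)$ is {\it smooth} if its space $\cH^\infty$ of smooth
vectors is dense. We define selfadjoint operators $H(x)=H_\pi(x)$ by
$\pi(\exp tx)=e^{itH(x)}$, and extend the derived representation $d\pi$ complex linearly.
The space $\cH^\infty$ is a core for each $H(x)$. The {\it momentum set} $I_\pi$ is the
weak-$*$-closed convex hull of the functionals $x\mapsto\la H(x)v,v\ra$, where
$v\in\cH^\infty$ is a unit vector. Its support function is
$s_\pi(x)=-\inf\Spec H(x)$ \cite[Sect.~3]{Ne08}. We write $\Rep_C$ for the class of smooth
representations with $I_\pi\subseteq C$. Let $\pi_C\in\Rep_C$ be the direct sum of a set of
representatives of the cyclic members. Every member of $\Rep_C$ is a direct sum of
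subrepresentations of $\pi_C$.

\section{The host algebra of a convex set}

In this section we attach a host algebra to every admissible set $C$, and we give a
criterion for it to come from a given host semigroup.

\begin{lemma}\label{lem:one}
Let $H$ be a selfadjoint operator on $\cH$ and $F\colon\C_+^0\to B(\cH)$ a map. Suppose
that, for all $w$ in a total subset of $\cH$, the map $\zeta\mapsto F(\zeta)w$ is
holomorphic and extends continuously to $\C_+$ with boundary values $e^{i\xi H}w$,
$\xi\in\R$. Then $H$ is bounded below and $F(\zeta)=e^{i\zeta H}$.

In particular, if $\hat\rho$ extends $\rho$ to a host semigroup $(S,\eta,W)$, then $\rho$
is smooth and $\hat\rho(\hat\eta_x(\zeta))=e^{i\zeta H_\rho(x)}$ for $x\in W$ and
$\zeta\in\C_+^0$.
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection of $H$ for a bounded interval. Analytic continuation
gives $PF(\zeta)=e^{i\zeta H}P$, so that $\|e^{-H}P\|\le\|F(i)\|$. Now let $P\to\1$. For the
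last assertion use the vectors $w=\hat\rho(s)v$, which are smooth by (HS1).
\end{proof}

We need the following result of Zellner, which holds for every Lie group with
exponential function.

\begin{theorem}[{\cite[Thm.~3.4]{NSZ17}}]\label{thm:zellner}
If $\pi$ is smooth and $s_\pi$ is bounded above near $x$, then
$\cH^\infty=\bigcap_n\mathcal D(H(x)^n)$.
\end{theorem}

Let $C$ be admissible, $\pi\in\Rep_C$ and $x\in W_C$. Choose a closed absolutely convex
$0$-neighborhood $V$ and a constant $c$ with $s_C\le c$ on $x+V$. Let $p$ be the Minkowski
functional of $V$ and put $N:=H(x)+c+1\ge\1$. For $y\in V$ we have $\pm H(y)\le N$ on
$\cH^\infty$. Therefore
\begin{equation}\label{eq:form}
|\la d\pi(y)v,w\ra|\le p(y)\,\|N^{1/2}v\|\,\|N^{1/2}w\|
\qquad(y\in\g,\ v,w\in\cH^\infty).
\end{equation}

\begin{lemma}\label{lem:tube}
There is a holomorphic map $E\colon\g+iW_C\to B(\cH)$ with the following properties.
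\begin{description}
\item[\rm(1)] $E(\zeta x)=e^{i\zeta H(x)}$ for $x\in W_C$ and $\zeta\in\C_+^0$.
\item[\rm(2)] If $a_n\to a$ in $\g$, $x_n\in W_C$, $x_n\to0$ and $\sup_n s_C(x_n)<\infty$,
then $E(a_n+ix_n)\to\pi(\exp a)$ strongly.
\end{description}
\end{lemma}

\begin{proof}
For $z=a+ix$ consider the form
\[ -\la d\pi(z)v,w\ra=\la H(x)v,w\ra-i\la H(a)v,w\ra \]
on $\cH^\infty$. By \eqref{eq:form} it is sectorial and closable, and its closure has the
domain $\mathcal D(N^{1/2})$. This domain does not depend on $x$, because \eqref{eq:form}
holds at every point of $W_C$. Let $B(z)\supseteq-d\pi(z)$ be the associated m-sectorial
operator and put $E(z):=e^{-B(z)}$. Then (1) holds and $\|E(z)\|\le e^{s_C(x)}$.

The forms depend linearly on $z$. On each complex line the operators $B(z)$ are therefore
locally uniformly sectorial and have holomorphic resolvents
\cite[Thm.~VII.4.2]{Ka76}. The Cauchy integral for $e^{-B(z)}$ shows that $E$ is
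holomorphic on lines. Being locally bounded, it is holomorphic.

For (2), let $v\in\cH^\infty$ and $z_n=a_n+ix_n$. Differentiating
$e^{-(1-t)B(z_n)}\pi(\exp ta_n)v$ with respect to $t$, we get
\[ \|E(z_n)v-\pi(\exp a_n)v\|\le e^{\max(0,s_C(x_n))}
\sup_{0\le t\le1}\|d\pi(\Ad(\exp(-ta_n))x_n)v\|\to0 .\]
Since the $E(z_n)$ are uniformly bounded, (2) follows.
\end{proof}

\begin{lemma}\label{lem:smooth}
For $x\in W_C$, the map $G\to B(\cH)$, $g\mapsto\pi(g)e^{-H(x)}$, is smooth for the
operator norm.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:zellner}, $e^{-tN}\cH\subseteq\cH^\infty$ for $t>0$. We claim that there
are continuous seminorms $p_n$ on $\g$ with
\begin{equation}\label{eq:est}
\|d\pi(y_1)\cdots d\pi(y_n)e^{-tN}\|\le t^{-n}p_n(y_1)\cdots p_n(y_n)\qquad(0<t\le1).
\end{equation}
This is clear for $n=0$. Assume it for $n$. Put $u:=d\pi(y_1)\cdots d\pi(y_n)$, and let $u^*$
be its formal adjoint on $\cH^\infty$. For $y\in\g$ and unit vectors $v\in\cH$,
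$w\in\cH^\infty$, consider
\[ f(\tau):=\la d\pi(y)e^{-(t-\tau)N}v,\;e^{-\tau N}u^*w\ra,\qquad 0\le\tau\le t/2 .\]
This function is smooth by \eqref{eq:form}. Since $[d\pi(y),N]=i\,d\pi([x,y])$, its
$j$-th derivative is obtained by replacing $y$ with $(i\ad x)^jy$. We have
$\|N^{1/2}e^{-rN}\|\le r^{-1/2}$ and $\|e^{-\tau N/2}u^*w\|\le\|ue^{-\tau N/2}\|$. Hence
\eqref{eq:form} and \eqref{eq:est} give
\[ |f^{(j)}(\tau)|\le (t/2)^{-1/2}(\tau/2)^{-n-1/2}\,p((\ad x)^jy)\,p_n(y_1)\cdots p_n(y_n).\]
Expand $f(0)=\la u\,d\pi(y)e^{-tN}v,w\ra$ to order $n$ around $\tau=t/2$. The remainder
involves $\int_0^{t/2}\tau^nf^{(n+1)}(\tau)\,d\tau$, whose integrand is $O(\tau^{-1/2})$.
We obtain
\[ |f(0)|\le c_n t^{-n-1}p_n(y_1)\cdots p_n(y_n)\sum_{j=0}^{n+1}p((\ad x)^jy) \]
with a constant $c_n$. This proves \eqref{eq:est} for $n+1$.

The map $F(g)=\pi(g)e^{-N}$ is smooth on each vector. In a chart of $G$, its iterated
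derivatives $d^kF$ are finite sums of terms $\pi(g)d\pi(\xi_1)\cdots d\pi(\xi_j)e^{-N}$,
where the $\xi_l$ are smooth $\g$-valued functions of the point and the directions. By
\eqref{eq:est}, all $d^kF$ are locally bounded in norm. The mean value theorem shows that
they are norm continuous. The fundamental theorem of calculus then shows that they are
derivatives in norm.
\end{proof}

\begin{theorem}\label{thm:host}
Let $C$ be admissible and $\pi=\pi_C$. The $C^*$-algebra $\cA_C$ generated by the operators
$\pi(g)e^{-H(x)}$, $g\in G$, $x\in W_C$, is a host algebra for $G$, and it hosts precisely
the class $\Rep_C$.
\end{theorem}

\begin{proof}
We argue as in \cite[Sect.~4]{NSZ17}. The set of generators is invariant under the
involution and under left and right multiplication by $\pi(G)$, so that $G$ acts on $\cA_C$
by unitary multipliers. Let $a$ be a product of generators. By Lemma~\ref{lem:smooth},
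$g\mapsto\pi(g)a$ is smooth in norm. In particular $H(x)a$ is bounded, so that
$\zeta\mapsto e^{i\zeta H(x)}a$ is norm continuous on $\C_+$ for $x\in W_C$.

Let $\sigma$ be a non-degenerate representation of $\cA_C$ and $\rho$ the induced
representation of $G$. The vectors $\sigma(a)v$ are total and smooth for $\rho$.
Lemma~\ref{lem:one}, applied to $F(\zeta)=\sigma(e^{i\zeta H(x)})$, gives
$\sigma(e^{-H(x)})=e^{-H_\rho(x)}$. Thus $\rho$ determines $\sigma$, and $s_\rho\le s_C$ on
$W_C$. By \eqref{eq:sat}, $\rho\in\Rep_C$. Conversely, $\cA_C$ preserves every closed
$G$-invariant subspace of $\cH$ and acts non-degenerately on it. Hence every direct sum of
subrepresentations of $\pi$ is hosted.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $(S,\eta,W)$ be a host semigroup and $C$ an admissible set with $W\subseteq W_C$ that
satisfies \eqref{eq:sat}. Let $\alpha$ be an absolute value with
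$\alpha(\hat\eta_x(i))\le e^{s_C(x)}$ for $x\in W$. If $\pi_C$ has an extension $\hat\pi$ to
$S$ with $\|\hat\pi\|\le\alpha$, then $\hat\pi$ induces an isomorphism of host algebras
$C^*(S,\alpha)\cong\cA_C$.
\end{proposition}

\begin{proof}
The image $\mathcal B$ of $C^*(S,\alpha)$ is the closed span of $\hat\pi(S)$. By
Lemma~\ref{lem:one}, (HS3) and the Hahn--Banach Theorem, it is also the closed span of the
operators $e^{i\zeta H(x)}$, $x\in W$, $\zeta\in\C_+^0$. So $\mathcal B\subseteq\cA_C$.
Analytic continuation of $E$ from $iW$ shows that $e^{-H(x)}\in\mathcal B$ for all
$x\in W_C$. As $\pi_C(G)\mathcal B\subseteq\mathcal B$, we obtain a surjection
$q\colon C^*(S,\alpha)\to\cA_C$.

If $\rho$ is hosted by $C^*(S,\alpha)$, then
$e^{s_\rho(x)}=\|\hat\rho(\hat\eta_x(i))\|\le e^{s_C(x)}$ on $W$. Hence $\rho\in\Rep_C$, and
$\rho$ is also hosted by $\cA_C$. Since $C^*(S,\alpha)$ is a host algebra, all its
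non-degenerate representations therefore factor through $q$, so that $q$ is injective.
\end{proof}

\section{Host semigroups of BCH--Lie groups}

We now construct host semigroups. The idea is to let the local complex group of $\g_\C$ act
on analytic operators and to take one orbit.

\begin{definition}
(a) $G$ is a {\it BCH--Lie group} if $\exp$ is a local diffeomorphism at $0$ and the product
$x*y:=\exp^{-1}(\exp x\exp y)$ extends holomorphically to a $0$-neighborhood in
$\g_\C\times\g_\C$. Examples are Banach--Lie groups, locally convex spaces, and groups of
smooth maps from a compact manifold to a Banach--Lie group.

(b) A {\it complexification} of $G$ is a complex Lie group $G_\C$ with Lie algebra $\g_\C$,
together with a morphism $\phi\colon G\to G_\C$ inducing the inclusion and an
antiholomorphic involutive automorphism $\tau$ inducing complex conjugation. We require that
$G_\C$ has a holomorphic exponential function which is injective near $0$.
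\end{definition}

By analytic continuation, $*$ is a local group law near $0\in\g_\C$. It is additive on
complex lines through $0$ and satisfies $(z*w)^\sharp=w^\sharp*z^\sharp$.

\begin{theorem}\label{thm:bch}
Let $G$ be a BCH--Lie group and $C$ admissible. Assume that
\begin{description}
\item[\rm(a)] the common kernel $\ker\pi_C$ of the class $\Rep_C$ is discrete, or
\item[\rm(b)] $G$ has a complexification.
\end{description}
Then there are a host semigroup $(S,\eta,W_C)$, modeled on $\g_\C$, and an absolute value
$\alpha$ on $S$ with $C^*(S,\alpha)\cong\cA_C$. In particular, $C^*(S,\alpha)$ hosts precisely
the class $\Rep_C$.
\end{theorem}

The proof occupies the rest of this section. Put $\pi:=\pi_C$ and $W:=W_C$. Let $K$ be the
trivial group in case (a), with constant maps $\phi$ and $\exp_K$, and let $K:=G_\C$ in case
(b). Then $\cM:=K\times B(\cH)$ is a complex involutive semigroup with
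$(k,A)^*=(\tau(k)^{-1},A^*)$. We write $\hat\pi\colon\cM\to B(\cH)$ for the projection and put
\[ \Pi(g):=(\phi(g),\pi(g)),\qquad \cE(z):=(\exp_Kz,E(z))\quad(z\in\g+iW).\]

\begin{definition}
An element $A\in\cM$ is {\it regular} if
\begin{description}
\item[\rm(R1)] $\hat\pi(A)$ and its adjoint are injective;
\item[\rm(R2)] $a\mapsto\Pi(\exp a)A$ and $a\mapsto A\,\Pi(\exp a)$ extend to holomorphic maps
$L_A$ and $R_A$ from an absolutely convex open $0$-neighborhood in $\g_\C$ to $\cM$;
\item[\rm(R3)] $R_A=L_A\circ\sigma_A$ near $0$, where $\sigma_A$ is a biholomorphic map of
$0$-neighborhoods with $\sigma_A(0)=0$.
\end{description}
We write $\cS$ for the set of regular elements.
\end{definition}

\begin{lemma}\label{lem:manifold}
$\cS$ is an involutive subsemigroup of $\cM$. The maps $L_A$, restricted to small
$0$-neighborhoods, are the charts of a complex manifold structure on $\cS$. For this
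structure $\cS$ is a complex involutive semigroup, the inclusion $\cS\to\cM$ is holomorphic,
and $G$ acts smoothly on $\cS$ by unitary multipliers via $\Pi$.
\end{lemma}

\begin{proof}
All identities below hold for sufficiently small $a\in\g$ and $z,w\in\g_\C$.

{\it Step 1: $L_A(z)$ is regular.} We have
\begin{equation}\label{eq:LA}
\Pi(\exp a)L_A(z)=L_A(a*z),\qquad L_A(z)\Pi(\exp a)=L_A(z*\sigma_A(a)).
\end{equation}
Indeed, the first identity holds for real $z$, hence for all $z$. For real $z$ the second one
follows from the first and (R3), and it extends in the same way. So $B:=L_A(z)$ satisfies
(R2) and (R3) with
\begin{equation}\label{eq:LB}
L_B(w)=L_A(w*z),\qquad \sigma_B(w)=z*\sigma_A(w)*(-z).
\end{equation}
If $\hat\pi(B)v=0$, then $\hat\pi(L_B(w))v=0$ for real $w$, hence for all $w$. Thus
$\hat\pi(L_A(\cdot))v$ vanishes near $z$, hence everywhere, and $v=0$. The same argument with
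$R_B$ shows that $\hat\pi(B)$ has dense range.

{\it Step 2: $L_A$ is injective near $0$.} In case (b) this is visible in the first
component. In case (a) we identify $\cM$ with $B(\cH)$. Suppose that $L_A(z)=L_A(z')$. By
\eqref{eq:LA} and analytic continuation, $L_A(w*z)=L_A(w*z')$ for all $w$ in a fixed
$0$-neighborhood. Hence $L_A(u)=A$ for $u:=(-z')*z$.

The element $u^\sharp*u$ is fixed by $\sharp$, so it equals $2ib$ with $b\in\g$. Then
$a:=u*(-ib)$ satisfies $a^\sharp*a=0$, so that $a\in\g$. From $u=a*(ib)$ we get
$L_A(ib)=\pi(\exp(-a))A$. If $P$ is the spectral projection of $H(b)$ for a bounded interval,
then $PL_A(\zeta b)=e^{i\zeta H(b)}PA$ for real $\zeta$, hence for $\zeta=i$. Since $A$ has
dense range, it follows that
\[ e^{-H(b)}P=P\,\pi(\exp(-a)). \]
Letting $P\to\1$, we see that the positive operator $e^{-H(b)}$ equals the unitary operator
$\pi(\exp(-a))$. So both are $\1$. As $\ker\pi$ is discrete and $a$ is small, $a=b=0$, and
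thus $z=z'$.

{\it Step 3: the atlas.} If $L_A(z)=L_{A'}(z')$, then $L_A(w*z)=L_{A'}(w*z')$ by
\eqref{eq:LB}. So charts overlap in open sets, and the transition maps are locally of the
form $u\mapsto u*(-z)*z'$. The inclusion into $\cM$ is holomorphic, so that $\cS$ is
Hausdorff.

{\it Step 4: the operations.} Let $A,B\in\cS$. Condition (R1) is inherited by $AB$, $A^*$ and
$\Pi(g)A$. We have $L_{AB}(z)=L_A(z)B$, $R_{AB}(z)=AR_B(z)$ and $AL_B(w)=R_A(w)B$. Hence
$AB\in\cS$ with $\sigma_{AB}=\sigma_A\circ\sigma_B$, and \eqref{eq:LA} leads to
\[ L_A(z)L_B(w)=L_{AB}(z*\sigma_A(w)). \]
Next, $L_{A^*}(z)=R_A(z^\sharp)^*$ and $R_{A^*}(z)=L_A(z^\sharp)^*$. Hence $A^*\in\cS$, where
$\sigma_{A^*}$ is the inverse of $z\mapsto\sigma_A(z^\sharp)^\sharp$, and
\[ L_A(z)^*=L_{A^*}(\sigma_{A^*}(z^\sharp)). \]
Finally, $\Pi(g)A\in\cS$ with $\sigma_{\Pi(g)A}=\Ad(g)\circ\sigma_A$, and
\[ \Pi(\exp(a)g)L_A(z)=L_{\Pi(g)A}(a*\Ad(g)z). \]
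These three formulas show that the multiplication is holomorphic, the involution is
antiholomorphic, and $G$ acts smoothly from the left by holomorphic maps. The right action is
obtained with the involution.
\end{proof}

For Banach--Lie groups, a local extension result of the following kind is announced in the
introduction of \cite{Ze15}.

\begin{lemma}\label{lem:regular}
For $x\in W$ and sufficiently small $t>0$, the element $A=\cE(itx)$ is regular, and
$L_A(z)=\cE(z*itx)$.
\end{lemma}

\begin{proof}
Choose a closed convex $0$-neighborhood $V$ such that $x+V\subseteq W$ and $s_C$ is bounded on
$x+V$. For small $a\in\g$, the holomorphic map $f_a(\zeta):=a*(\zeta x)$ is real for real
$\zeta$, and $f_0'=x$. Hence there is an $\varepsilon>0$ such that
$\operatorname{Re}f_a'(\zeta)\in x+V$ for $|\zeta|<\varepsilon$ and all small $a$. It follows
that
\[ \operatorname{Im}f_a(\zeta)\in(\operatorname{Im}\zeta)(x+V) \]
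on the upper half disc. By Lemma~\ref{lem:tube}, $E\circ f_a$ is holomorphic there and has the
strong boundary values $\pi(\exp f_a(\xi))=\pi(\exp a)e^{i\xi H(x)}$. Therefore
$E(a*\zeta x)=\pi(\exp a)E(\zeta x)$. The corresponding identity in $K$ is clear. So
$L_A(z)=\cE(z*itx)$, and in the same way $R_A(z)=\cE(itx*z)$. Now (R3) holds with
$\sigma_A(z)=itx*z*(-itx)$, and (R1) holds because $\hat\pi(A)=e^{-tH(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bch}]
For $x\in W$, consider the involutive homomorphism
\[ \gamma_x\colon\C_+\to\cM,\qquad \gamma_x(\zeta):=(\exp_K\zeta x,\;e^{i\zeta H(x)}). \]
For $t>0$ and large $n$ we have $\gamma_x(\xi+it)=\Pi(\exp\xi x)\cE(itx/n)^n\in\cS$. For
$A\in\cS$, analytic continuation of \eqref{eq:LA} gives
\[ \gamma_x(\zeta)L_A(z)=L_A(\zeta x*z)\qquad(\zeta\in\C_+,\ z\in\g_\C\text{ small}). \]
So the left action of $\C_+$ on $\cS$ is continuous at the points $(0,A)$, and by (HS1) at all
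points of $\R\times\cS$. For $\zeta_0\in\C_+^0$ and small $\zeta$ we have
$\gamma_x(\zeta_0+\zeta)=L_{\gamma_x(\zeta_0)}(\zeta x)$, because this holds for real $\zeta$.
Hence $\gamma_x\colon\C_+^0\to\cS$ is holomorphic, and the action is continuous everywhere.

For $x,y\in W$, the path $t\mapsto\gamma_x(it)\gamma_y(i)$ joins $\gamma_y(i)$ to
$\gamma_x(i)\gamma_y(i)$. By means of the involution, $\gamma_x(i)$ is joined to the same
element. Thus all the sets $\gamma_x(\C_+^0)$ lie in one connected component $S$ of $\cS$.
Being a component, $S$ is an open involutive subsemigroup which is invariant under $G$. It
satisfies (HS1), and (HS2) with $\hat\eta_x=\gamma_x$. The elements $\gamma_x(it)$, $t\to0$,
form an approximate identity.

By Lemma~\ref{lem:regular}, $\cE$ maps a neighborhood of $itx$ biholomorphically onto an open
subset of $S$. A holomorphic function that vanishes on $\cE(iW)$ vanishes on this open set by
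analytic continuation, hence on $S$. This is (HS3).

Finally, $\hat\pi|_S$ extends $\pi$, and $\alpha(A):=\|\hat\pi(A)\|$ is an absolute value with
$\alpha(\gamma_x(i))\le e^{s_C(x)}$. Now Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Lawson's Theorem for Banach--Lie groups}

In this section $G$ is a Banach--Lie group, and $W\subseteq\g$ is a non-empty open convex
invariant cone with
\[ \Spec(\ad x)\subseteq i\R\qquad\text{for all }x\in W. \]
Then the operators $D_x:=i\ad x$ on $\g_\C$ have real spectrum for $x\in W$.

\subsection*{Construction of the semigroup}

The spectrum of an operator can jump under limits. The following lemma excludes this along
analytic curves. Arguments of this type are familiar from the spectral theory of Banach
algebras (cf.\ \cite{Au91}).

\begin{lemma}\label{lem:spec}
Let $P$ be an entire function with values in the invertible elements of a unital complex
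Banach algebra, and let $T>0$. If $\Spec P(t)\subseteq(0,\infty)$ for $0\le t<T$, then
$\Spec P(T)\subseteq(0,\infty)$.
\end{lemma}

\begin{proof}
Let $R$ bound $\|P(t)^{\pm1}\|$ on $[0,T]$. Then $\Spec P(t)\subseteq I:=[1/R,R]$ for
$0\le t<T$. For $c\in\C$, the spectral radius $u(t)$ of $P(t)-c$ is a subharmonic function on
$\C$ by Vesentini's Theorem (\cite{Ve68}, \cite[Thm.~6.4.2]{Ra95}). An interval is non-thin at
its endpoints \cite[Thm.~3.8.3]{Ra95}, which means that
$u(T)=\limsup_{t\nearrow T}u(t)$. Hence $u(T)\le\max_{\lambda\in I}|\lambda-c|$. So
$\Spec P(T)$ lies in every closed disc containing $I$, and the intersection of these discs
is $I$.
\end{proof}

\begin{theorem}\label{thm:lawson}
The manifold $\Gamma:=G\times W$ carries the structure of a complex involutive semigroup with
the following properties.
\begin{description}
\item[\rm(1)] $\Gamma$ is a host semigroup for $G$ with cone $W$, where $g(h,x)=(gh,x)$ and
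$\hat\eta_x(i)=(\1,x)$.
\item[\rm(2)] If $(g,y)(h,x)=(k,u)$, then $u\in x+\overline{\conv}(\Ad(G)y)$.
\item[\rm(3)] For every morphism $\phi\colon G\to K$ into a complex Banach--Lie group, the map
$(g,x)\mapsto\phi(g)\exp(i\,d\phi(x))$ is a holomorphic homomorphism $\Gamma\to K$.
\end{description}
In particular, if $G\subseteq G_\C$, then $G\exp(iW)$ is a subsemigroup of $G_\C$.
\end{theorem}

\begin{proof}
{\it Step 1: the Maurer--Cartan form.} Put $\kappa(\lambda):=(e^\lambda-1)/\lambda$, and define
on $\Gamma$
\[ \omega:=dg\,g^{-1}+\Ad(g)\kappa(D_x)\,i\,dx,\qquad \Ad(g,x):=\Ad(g)e^{D_x}. \]
The form $\kappa(\ad z)dz$ on $\g_\C$ is the right logarithmic derivative of the exponential
function of the local group. It satisfies the Maurer--Cartan equation near $0$, hence
everywhere by analyticity. With the product rule we obtain
\begin{equation}\label{eq:mc}
d\omega(u,v)=[\omega(u),\omega(v)],\qquad d\Ad=(\ad\circ\,\omega)\Ad .
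\end{equation}
The decomposition of $\Ad(g)^{-1}\omega$ into its real and imaginary parts is
\begin{equation}\label{eq:reim}
\Ad(g)^{-1}\omega=\Big(g^{-1}dg+i\,\frac{\cosh D_x-1}{D_x}\,dx\Big)
+i\,\frac{\sinh D_x}{D_x}\,dx .
\end{equation}
Since $D_x$ has real spectrum, $\omega$ maps each tangent space isomorphically onto $\g_\C$.

For a smooth map $f$ into $\Gamma$ we write $\delta f:=\omega\circ Tf$. By the uniqueness of
solutions of ordinary differential equations, such a map on a connected manifold is determined
by $\delta f$ and one value.

{\it Step 2: the complex structure.} For $z\in\g_\C$ let $X_z$ be the vector field with
$\omega(X_z)=z$, and let $\Phi(z,\cdot)$ be its time-one map. Then $\Phi$ is smooth on an open
subset of $\g_\C\times\Gamma$. If $m(t,r)$ satisfies $\omega(\partial_tm)=z(r)$, then
\eqref{eq:mc} gives
\[ \partial_t\,\omega(\partial_rm)=z'(r)+[z(r),\omega(\partial_rm)]. \]
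Solving this linear equation, and the one for $\Ad$, we find
\begin{equation}\label{eq:flow}
\delta\Phi=\kappa(\ad z)\,dz+e^{\ad z}\omega,\qquad \Ad(\Phi(z,m))=e^{\ad z}\Ad(m).
\end{equation}
The maps $z\mapsto\Phi(z,m)$ are thus local diffeomorphisms at $0$ with complex linear
logarithmic derivatives. They form a holomorphic atlas in which the $X_z$ are holomorphic. A
smooth map $f$ from a complex manifold to $\Gamma$ is holomorphic if and only if $\delta f$ is
complex linear.

{\it Step 3: for $y\in W$, the vector field $X_{iy}$ is forward complete.} Let
$m(t)=(g(t),x(t))$, $0\le t<T<\infty$, be an integral curve and $D(t):=D_{x(t)}$. By
\eqref{eq:reim},
\begin{equation}\label{eq:ode}
x'=\frac{D}{\sinh D}\Ad(g)^{-1}y,\qquad g^{-1}g'=-i\,\frac{\cosh D-1}{D}\,x' .
\end{equation}
For $|\operatorname{Im}\lambda|<\pi$ we have
\[ \frac{\lambda}{\sinh\lambda}=\int_\R e^{ir\lambda}\,d\mu(r),\qquad
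d\mu(r)=\frac{\pi\,dr}{4\cosh^2(\pi r/2)}, \]
and $\mu$ is a probability measure. As $D$ has real spectrum, $\|e^{irD}\|=O(e^{|r|})$, and the
formula remains valid with $D$ in place of $\lambda$. Since $e^{irD}=\Ad(\exp(-rx))$, it follows
that $x'\in\overline{\conv}(\Ad(G)y)$. Therefore
\begin{equation}\label{eq:conv}
x(t)\in x(0)+t\,\overline{\conv}(\Ad(G)y)\subseteq x(0)+\overline W\subseteq W .
\end{equation}

Put $A(t):=\Ad(m(t))=e^{tD_y}A(0)$. Its complex conjugate is $\overline{A(t)}=\Ad(g(t))e^{-D(t)}$,
so that
\[ e^{2D(t)}=\overline{A(t)}^{\,-1}A(t)=\overline{A(0)}^{\,-1}e^{2tD_y}A(0)=:P(t). \]
The right hand side is an entire function of $t$ with invertible values. By
Lemma~\ref{lem:spec}, $\Spec P(t)\subseteq(0,\infty)$ on all of $[0,T]$. Hence
$D(t)=\frac12\log P(t)$ extends continuously to $[0,T]$, with real spectrum. Then
$\Ad(g(t))=A(t)e^{-D(t)}$ extends continuously as well, with invertible values, and so do the
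right hand sides in \eqref{eq:ode}. Consequently $x(t)$ converges as $t\to T$, and its limit
lies in $W$ by \eqref{eq:conv}. The curve $g(t)$ converges because its logarithmic derivative
extends continuously. So the integral curve extends beyond $T$.

{\it Step 4: the operations.} Let $G$ act on the first factor of $\Gamma$, and define
\[ (g,x)m:=g\,\Phi(ix,m),\qquad (g,x)^*:=(g^{-1},\Ad(g)x). \]
By \eqref{eq:flow},
\[ \delta(m_1m_2)=\delta m_1+\Ad(m_1)\delta m_2,\qquad \Ad(m_1m_2)=\Ad(m_1)\Ad(m_2). \]
For $m=(g,x)$ we have $\Ad(m^*)z^\sharp=(\Ad(m)^{-1}z)^\sharp$. From
$d(\Ad(g)x)=\Ad(g)(dx+[g^{-1}dg,x])$ we further get
\[ \delta(m^*)=-e^{D_x}g^{-1}dg+\kappa(D_x)\,i\,dx=(\Ad(m)^{-1}\delta m)^\sharp . \]
So the multiplication is holomorphic and the involution is antiholomorphic. Moreover, the maps
$(m_1m_2)m_3$ and $m_1(m_2m_3)$ have the same logarithmic derivative, and so do $(m_1m_2)^*$ and
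$m_2^*m_1^*$. Both pairs agree at $m_j=(\1,x)$, because $(\1,tx)(\1,rx)=(\1,(t+r)x)$ for
$t,r>0$. Hence $\Gamma$ is a complex involutive semigroup. Assertion (2) is \eqref{eq:conv}.

The map $\psi$ in (3) pulls the right Maurer--Cartan form of $K$ back to $d\phi\circ\omega$,
where $d\phi$ is extended complex linearly. So $\psi$ is holomorphic and
$\psi(\Phi(ix,m))=\exp(i\,d\phi(x))\psi(m)$. This proves (3).

{\it Step 5: the host property.} Put $(h,x)g:=(hg,\Ad(g)^{-1}x)=(g^{-1}(h,x)^*)^*$. The relation
$g\,\Phi(z,m)=\Phi(\Ad(g)z,gm)$ shows that $G$ acts by unitary multipliers, and (HS1) is clear.
For $t>0$ put $\hat\eta_x(\xi+it):=(\exp\xi x,tx)$. This map is holomorphic because its
logarithmic derivative is $x\,d\zeta$. The corresponding action
$m\mapsto\exp(\xi x)\Phi(itx,m)$ is continuous for $t\ge0$. This gives (HS2) and an approximate
identity.

Let $f$ be holomorphic and zero on $Q:=\{\1\}\times W$. The form $\omega$ maps $T_{(\1,x)}Q$ onto
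$\kappa(D_x)i\g$, which spans $\g_\C$ over $\C$. So $df=0$ along $Q$, and the holomorphic
functions $X_zf$ vanish on $Q$. By induction, all $X_z^nf$ vanish on $Q$. Hence $f$ vanishes
near $Q$, and then on $\Gamma$. This is (HS3).
\end{proof}

\subsection*{The host algebras of $\Gamma$}

Part (a) of the next theorem is the Holomorphic Extension Theorem of \cite{MN12}. We include a
short proof because $\Gamma$ need not be locally embedded in a Lie group with Lie algebra
$\g_\C$.

\begin{theorem}\label{thm:class}
\begin{description}
\item[\rm(a)] Every smooth representation $\pi$ with $s_\pi<\infty$ on $W$ extends to $\Gamma$
by $\hat\pi(g,x):=\pi(g)e^{-H(x)}$.
\item[\rm(b)] Let $C$ be admissible with $W\subseteq W_C$ and assume \eqref{eq:sat}; this holds
in particular if $W=W_C$. Then $\alpha_C(g,x):=e^{s_C(x)}$ is an absolute value on $\Gamma$, and
$C^*(\Gamma,\alpha_C)\cong\cA_C$.
\item[\rm(c)] Every non-zero host algebra $C^*(\Gamma,\alpha)$ is of this form.
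\end{description}
\end{theorem}

\begin{proof}
(a) We may assume $\cH\ne\{0\}$, so that $I_\pi$ is admissible. Let $v,w\in\cH^\infty$ and
$x,x'\in W$. By Theorem~\ref{thm:zellner}, $e^{-tH(x)}$ preserves $\cH^\infty$ for $t\ge0$.
Analytic continuation of
\[ \la e^{i\zeta H(x)}d\pi(y)v,w\ra=\la e^{i\zeta H(x)}v,\;d\pi((e^{\zeta\ad x}y)^\sharp)w\ra \]
from real $\zeta$ gives $e^{-tH(x)}d\pi(y)v=d\pi(e^{tD_x}y)e^{-tH(x)}v$. We also have Duhamel's
formula
\[ \la(e^{-H(x')}-e^{-H(x)})v,w\ra
=\int_0^1\la d\pi(i(x'-x))e^{-(1-t)H(x)}v,\;e^{-tH(x')}w\ra\,dt . \]
Hence the derivative of $x\mapsto\la e^{-H(x)}v,w\ra$ in the direction $y$ is
$\la d\pi(\kappa(D_x)iy)e^{-H(x)}v,w\ra$. The function $\la\hat\pi(\cdot)v,w\ra$ is smooth by
Lemma~\ref{lem:tube}, and we obtain
\[ d\la\hat\pi(\cdot)v,w\ra=\la d\pi(\omega)\hat\pi(\cdot)v,w\ra . \]
This differential is complex linear and $\hat\pi$ is locally bounded, so that $\hat\pi$ is
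holomorphic. The curve $u(t)=\hat\pi(\Phi(itx,m))v$ lies in $\cH^\infty$ and solves
$u'=-H(x)u$. Therefore $\hat\pi((\1,x)m)=e^{-H(x)}\hat\pi(m)$, and $\hat\pi$ is multiplicative.
It is clearly involutive and non-degenerate.

(b) The function $s_C$ is sublinear, lower semicontinuous and invariant. So $\alpha_C$ is an
absolute value by Theorem~\ref{thm:lawson}(2). Now apply (a) to $\pi_C$ and use
Proposition~\ref{prop:crit}.

(c) Let $\hat\rho$ correspond to a faithful non-degenerate representation of
$C^*(\Gamma,\alpha)$. By Lemma~\ref{lem:one}, $\|\hat\rho(g,x)\|=e^{s_\rho(x)}$. Put
\[ C:=\{\lambda\in\g'\colon\lambda\ge-s_\rho\text{ on }W\}\supseteq I_\rho . \]
Then $s_C=s_\rho$ on $W$. So $C$ is as in (b), and $\alpha_C=\|\hat\rho\|\le\alpha$. Every
holomorphic representation bounded by $\alpha$ is bounded by $\|\hat\rho\|$. Hence
$C^*(\Gamma,\alpha)=C^*(\Gamma,\alpha_C)$.
\end{proof}

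Without the spectral condition, polar decompositions can fail even for bounded representations.
The following example gives a negative answer to the question in \cite[Sect.~7]{Ne08} whether
$\pi(G)e^{i\,d\pi(W_{I_\pi})}$ is always a semigroup.

\begin{example}
Let $\mathbb A$ be the disc algebra, and put $g^*(\zeta):=g(\bar\zeta)^*$ on $M_2(\mathbb A)$.
Let $G$ be the identity component of the Banach--Lie group
$\{g\in\SL_2(\mathbb A)\colon g^*g=\1\}$. Its representation $\pi$ by multiplication on
$L^2([-1,1],\C^2)$ is faithful and norm continuous. So $W_{I_\pi}=\g$, and
Theorem~\ref{thm:bch} applies to $C=I_\pi$.

Suppose that $\pi(G)e^{i\,d\pi(\g)}$ is a semigroup. Restriction to $[-1,1]$ is injective on
$M_2(\mathbb A)$. For $X,Y\in i\g$ we therefore have $e^Xe^Y=ge^Z$ with $g\in G$ and $Z\in i\g$,
so that $e^Ye^{2X}e^Y=e^{2Z}$. Evaluation at $\zeta=i$ maps $i\g$ onto $\mathfrak{sl}_2(\C)$. If
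\[ 2X(i)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
Y(i)=\frac{i\pi}{2}\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\qquad\text{then}\qquad e^{2Z(i)}=\begin{pmatrix}-1&1\\0&-1\end{pmatrix}. \]
This matrix is not the exponential of a traceless matrix, a contradiction.
\end{example}

\section{Lie groups without suitable host semigroups}

We now show that (Q) has a negative answer in general. In both examples, any host semigroup
would contain arbitrarily small loops that are not contractible in a fixed neighborhood. We make
no assumption on its model space or on its cone.

Let $(S,\eta,W)$ be a host semigroup. For $b\in\g$ put
$X_b(s):=\frac{d}{dt}\big|_{t=0}\exp(tb)s$. These vector fields are holomorphic because $G$ acts
smoothly by holomorphic maps. We extend $b\mapsto X_b$ complex linearly to $\g_\C$.

\begin{lemma}\label{lem:inter}
Let $x\in W$, let $\mathfrak f\subseteq\g$ be a finite dimensional $\ad x$-invariant subspace,
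and let $\lambda_\zeta$ denote the left action of $\hat\eta_x(\zeta)$. Then
\[ T\lambda_\zeta\circ X_b=X_{e^{\zeta\ad x}b}\circ\lambda_\zeta
\qquad(b\in\mathfrak f_\C,\ \zeta\in\C_+). \]
\end{lemma}

\begin{proof}
This holds for real $\zeta$. Evaluate both sides at $s\in S$. They are holomorphic on $\C_+^0$.
For $\zeta$ near $0$, express them in a chart around $s$ and apply a continuous linear
functional. The right hand side is then continuous up to the real axis. So is the left hand
side, by Cauchy's formula, because $\lambda_\zeta(s')$ is jointly continuous and holomorphic in
$s'$. Hence both sides agree near $0$, and then on all of $\C_+$.
\end{proof}

In both proofs we use the matrix
$k:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{theorem}\label{thm:frechet}
There is a Fr\'echet--Lie group $G$ with exponential function and a faithful smooth
representation $\pi$, with $C:=I_\pi$ admissible, such that no algebra $C^*(S,\alpha)$ defined by
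a host semigroup hosts all members of $\Rep_C$.
\end{theorem}

\begin{proof}
{\it The group.} Let $\fk:=\mathfrak{su}_2$ and $h:=\diag(i,-i)\in\fk$. We identify $\SO_3(\R)$
and $\SO_3(\C)$ with the adjoint groups of $\fk$ and $\fk_\C\cong\C^3$. Let $\mathcal N$ be the
Fr\'echet--Lie group of sequences $(g_n)$ in $\SO_3(\R)$ for which $\|g_n-\1\|$ decreases
rapidly. Its Lie algebra consists of the rapidly decreasing sequences $y=(y_n)$ in $\fk$; we
write $\fk_n$ for the $n$-th summand.

Choose a sequence $(u_n)$ of rational linear functionals of norm $\le1$ on $\R^2$ in which every
such functional occurs infinitely often. Let $p\in\R^2$ act on the $n$-th factor of $\mathcal N$
by conjugation with $\exp(nu_n(p)h)$, and put
\[ G:=\R\times(\mathcal N\rtimes\R^2). \]
The $\mathcal N$-component of $\exp(t,y,p)$ is $\big(\exp(y_n+nu_n(p)h)\exp(-nu_n(p)h)\big)_n$.
The action and the exponential function are smooth, since each derivative with respect to $p$
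costs only a factor $n$.

Let $\pi$ be the direct sum of the representations
\[ \pi_n(t,g,p):=e^{int}g_n\exp(nu_n(p)h)\qquad\text{on }\C^3 \]
and of the characters $e^{i(rt+\ell(p))}$, where $\ell\in(\R^2)'$ and $\|\ell\|\le r\le1$. Then
$\pi$ is smooth and faithful. We have $H(t,y,p)\ge0$ on the open set
$t>2\|p\|+2\sup_n\|y_n\|$, so that $I_\pi$ is admissible.

{\it The maps $R_n$.} Suppose that $\chi(t,g,p):=e^{it}$ and all $\pi_n$ extend to a host
semigroup $(S,\eta,W)$. By Lemma~\ref{lem:one}, the identities
$\hat\pi_n^\top\hat\pi_n=\hat\chi^{2n}\1$ and $\det\hat\pi_n=\hat\chi^{3n}$ hold on the sets
$\hat\eta_x(\C_+^0)$. By (HS3) they hold on $S$. We thus obtain continuous maps
\[ R_n:=\hat\chi^{-n}\hat\pi_n\colon\{s\in S\colon\hat\chi(s)\ne0\}\to\SO_3(\C). \]

The open cone $W$ contains a point $(t,y,p)$ with $y$ finitely supported and $p$ rational. Choose
a rational functional $u\neq0$ with $\|u\|\le1$ and $u(p)=0$. Then choose a small $q\in\R^2$ with
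$\varepsilon:=u(q)\ne0$ and $x_\pm:=(t,y,p\pm q)\in W$. Put $s_\pm:=\hat\eta_{x_\pm}(i)$. From now
on, $n$ runs through the infinite set of indices with $u_n=u$ and $y_n=0$. Then $e^{i\ad x_\pm}$
acts on $(\fk_n)_\C$ by conjugation with $d^{\pm1}$, where
$d:=\diag(e^{-n\varepsilon},e^{n\varepsilon})$.

{\it A small loop.} Let $g(\theta):=\exp(\theta k)$, taken in the $n$-th factor of $\mathcal N$.
Note that $g(\pi)=\1$. Put $P(\theta):=de^{\theta k}d^{-1}$ and $Q(\theta):=d^{-1}e^{\theta k}d$,
and define $F\colon\R^4\to S$ and $f\colon\R^4\to\SL_2(\C)$ by
\begin{align*}
F(\theta_1,\dots,\theta_4)&:=s_+\,g(\theta_1)\,s_-^2\,g(\theta_2)\,s_+^2\,g(\theta_3)\,
s_-^2\,g(\theta_4)\,s_+,\\
f(\theta_1,\dots,\theta_4)&:=P(\theta_1)Q(\theta_2)P(\theta_3)Q(\theta_4).
\end{align*}
Then $R_n\circ F=\Ad\circ f$. Lemma~\ref{lem:inter} gives
$\partial_jF=X_{(\partial_jf)f^{-1}}\circ F$. Hence $F$ is constant along every smooth path on
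which $f$ is constant.

With $M:=\cosh(4n\varepsilon)$ we have
\[ \tr\big(P(\theta_1)Q(\theta_2)\big)=2\cos\theta_1\cos\theta_2-2M\sin\theta_1\sin\theta_2 .\]
Where this trace vanishes, $f(\theta_1,\theta_2,\theta_1,\theta_2)=-\1$. It vanishes on the curve
$\theta_2=\frac\pi2-\arctan(M\tan\theta_1)$, which joins $(0,\frac\pi2)$ to
$(\vartheta_n,\vartheta_n)$, where $\vartheta_n:=\arctan(M^{-1/2})$. Moreover,
$f(0,\theta,0,\pi-\theta)=-\1$ for all $\theta$. It follows that
\[ F(\vartheta_n,\vartheta_n,\vartheta_n,\vartheta_n)=F(0,\tfrac\pi2,0,\tfrac\pi2)
=F(0,0,0,\pi)=F(0,0,0,0)=:s_0 . \]
So $\gamma_n(\theta):=F(\theta,\theta,\theta,\theta)$, $0\le\theta\le\vartheta_n$, is a loop in $S$.
The loop $R_n\circ\gamma_n$ lifts to a path from $\1$ to $-\1$ in $\SL_2(\C)$. It is therefore not
contractible in $\SO_3(\C)$.

The point $s_0$ does not depend on $n$, and $\hat\chi(s_0)\neq0$. Let $U$ be a contractible
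neighborhood of $s_0$ on which $\hat\chi$ has no zero. Since $\vartheta_n$ decreases exponentially,
$g(\theta)\to\1$ in $G$ as $n\to\infty$, uniformly for $0\le\theta\le\vartheta_n$. So $\gamma_n$
lies in $U$ for large $n$, and $R_n\circ\gamma_n$ is contractible. This is a contradiction.
\end{proof}

The group in the next theorem is of the kind used in \cite{GN03} to exhibit Banach--Lie groups
without a universal complexification.

\begin{theorem}\label{thm:banach}
There is a Banach--Lie group $G$ and an admissible set $C$ such that no algebra $C^*(S,\alpha)$
defined by a host semigroup hosts all members of $\Rep_C$.
\end{theorem}

\begin{proof}
Let $L$ be the universal covering group of $\SL_2(\R)$. The element $c:=\exp(\pi k)$ is central of
infinite order. Let $c_0(L)$ be the Banach--Lie group of sequences in $L$ converging to $\1$, and
let $c^{(n)}$ and $k^{(n)}$ denote $c$ and $k$ in the $n$-th place. We write $e_n$ for the standard
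basis of $c_0$. The elements $(0,e_n/n,(c^{(n)})^{-2})$ generate a discrete central subgroup of
$\R\times c_0\times c_0(L)$. Let $G$ be the quotient. In $G$ we have
\[ \exp(e_n/n)=(c^{(n)})^2 . \]
The formulas
\[ \chi(t,z,g):=e^{it},\qquad \chi_n^\pm(t,z,g):=e^{in(t\pm2\pi z_n)} \]
define characters of $G$. Let $C$ be the momentum set of their direct sum. It is admissible because
$s_C\le0$ for $t>2\pi\|z\|$. Suppose that all these characters extend to a host semigroup
$(S,\eta,W)$.

We claim that $(c^{(n)})^2$ acts trivially on $S$ for large $n$. Choose $x_0=(t,z,y)\in W$ with $y$
finitely supported, and let $y_n=0$. The elements $b$ of the $n$-th copy of $\mathfrak{sl}_2(\R)$
with $x_0+b\in W$ form a convex invariant $0$-neighborhood. It contains all nilpotent elements, and
hence all of $\mathfrak{sl}_2(\R)$. Take $b=\frac\pi2\diag(1,-1)$ and $x:=x_0+b$. Then
$e^{i\ad x}k^{(n)}=-k^{(n)}$. By Lemma~\ref{lem:inter}, the curve
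\[ \theta\mapsto\exp(\theta k^{(n)})\,\lambda_i\big(\exp(\theta k^{(n)})s\big) \]
has derivative zero for every $s\in S$. Thus $c^{(n)}\lambda_i(c^{(n)}s)=\lambda_i(s)$. The central
element $c^{(n)}$ commutes with $\lambda_\zeta$ for real $\zeta$, hence for all $\zeta\in\C_+$ by
analytic continuation. So $(c^{(n)})^2\lambda_\zeta(s)=\lambda_\zeta(s)$ holds for $\zeta\in i+\R$.
It then holds on $\C_+^0$, and by continuity for $\zeta=0$. This proves the claim.

By Lemma~\ref{lem:one} and (HS3), $\hat\chi_n^+\hat\chi_n^-=\hat\chi^{2n}$ on $S$. Let $U$ be a
contractible neighborhood of some point $s_0$ on which $\hat\chi$ has no zero. Then none of the
$\hat\chi_n^+$ has a zero on $U$. For large $n$, the curve
\[ \gamma_n(\theta):=\exp(\theta e_n/n)s_0,\qquad 0\le\theta\le1, \]
is closed and lies in $U$. But $\hat\chi_n^+(\gamma_n(\theta))=e^{2\pi i\theta}\hat\chi_n^+(s_0)$ has
winding number $1$, a contradiction.
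\end{proof}

\section{Open Problems}

\begin{problem} (Groups that are not BCH)
By Theorem~\ref{thm:frechet}, a discrete kernel does not suffice for the existence of a host
semigroup. On the other hand, complex semigroups are known for $\mathrm{Diff}(S^1)$ \cite{Ner90},
which is not a BCH--Lie group. Find a general condition that covers this group together with those
in Theorem~\ref{thm:bch}.
\end{problem}

\begin{problem} (The spectral condition)
The form $\omega$ in Section~3 is invertible as soon as no operator $\ad x$, $x\in W$, has a non-zero
real spectral value. Does Theorem~\ref{thm:lawson} hold under this weaker assumption? Does it have a
version for locally exponential groups that are not Banach, as suggested in
\cite[Sect.~7]{Ne08}?
\end{problem}

\end{document}
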